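\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{enumitem}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[The $\alpha$-Ricci Flow on the 2-Torus]{An Elementary Proof of Blow-Down Convergence for the $\alpha$-Ricci Flow on the 2-Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
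We give an elementary proof of the theorem of Guo and Wang on the long-time behavior of the $\alpha$-Ricci flow $(g(t),\alpha(t))$ on the 2-torus $M$ with $[\alpha]\neq0$. The rescaled surface $(M,t^{-1}g(t))$ converges to a circle of length $\ell([\alpha])/\sqrt2$ if $[\alpha]$ is rational, and to a point if $[\alpha]$ is irrational. On the universal cover, the blow-downs converge smoothly and equivariantly to a flat expander. For irrational classes this was known only along some sequence of scales, and we obtain the full limit. The proof evolves a second closed 1-form $\beta$ by the heat equation. A monotone energy shows that $g(t)$ is asymptotic to $\frac t2\alpha\otimes\alpha+\beta\otimes\beta$, and the primitives of $\alpha$ and $\beta$ are the coordinates in which the flow converges.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The \texorpdfstring{$\alpha$}{alpha}-Ricci flow}

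Metrics $g(t)$ and closed 1-forms $\alpha(t)$ form an $\alpha$-Ricci flow when
\begin{equation}\label{e:flow}
\partial_tg=-2\ric+\tfrac12\alpha\otimes\alpha,\qquad \partial_t\alpha=-dd^*\alpha,
\end{equation}
with $d^*\alpha=-\tr_g\nabla\alpha$. The class $[\alpha]$ does not depend on $t$. For exact $\alpha$ this is List's flow \cite{List}, and for a multiple of an integral class it is M\"uller's coupled flow \cite{Muller} with a circle as target. More background can be found in \cite[\S1.1]{GW}.

Lott and Sesum \cite{LS} proved that on the 2-torus, a solution with $[\alpha]=0$ converges to a flat metric. Guo and Wang \cite{GW} treated $[\alpha]\ne0$ and found that the collapsed limit depends on whether $[\alpha]$ is rational. Their argument is modeled on that of Lott \cite{Lott10}. It combines Cheeger--Fukaya--Gromov theory, an expander entropy for locally invariant flows, and a stability theorem proved with center manifolds. Here we prove their theorem, in a stronger form, using the maximum principle, integration by parts and textbook comparison geometry. The argument does not extract limit flows by compactness, and it uses no result of \cite{GW} or \cite{LS}.

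\subsection{Geometric estimates on \texorpdfstring{$\mathbb T^2$}{T2}}

From now on $M=\mathbb T^2$, and $(g(t),\alpha(t))$ is a smooth solution of \eqref{e:flow} on $[0,\infty)$ with $[\alpha]\neq0$. We write $R$ for the scalar curvature, $V(t)$ for the total area, and $B_t(x,r)$ for an open ball of $g(t)$. The positive constants $c,C,C_k$ are independent of time and may change from line to line.

Choose a closed 1-form $\beta_0$ such that $[\alpha],[\beta_0]$ is a basis of $H^1(M,\R)$. Solve the linear equation $\partial_tf=\Delta f-d^*\beta_0$ with $f(0)=0$, and put $\beta=\beta_0+df$. Then $\beta(t)$ is closed, its class is constant, and
\[
\partial_t\beta=-dd^*\beta .
\]
The form $\beta$ has no effect on the flow, and we are free to multiply it by a nonzero constant.

\begin{theorem}\label{t:estimates}
There is $t_0\ge1$ such that the following estimates hold for $t\ge t_0$.
\begin{enumerate}[label=(\roman*)]
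\item Volume: $c\sqrt t\le V(t)\le C\sqrt t$.
\item Type III bounds: $t|\nabla^kR|+\sqrt t\,|\nabla^k\alpha|+|\nabla^k\beta|\le C_kt^{-k/2}$ for all $k\ge0$.
\item Volume of balls: $\vol B_t(x,\epsilon\sqrt t)\ge c\,\epsilon^2\sqrt t$ for all $x\in M$ and $0<\epsilon\le1$.
\item Diameter: $\diam(M,g(t))\le C\sqrt t$.
\end{enumerate}
\end{theorem}

The upper bounds on $V$, $|R|$, $|\alpha|$ and the diameter appear in \cite[Theorem 1.1]{GW}, and for exact $\alpha$ in \cite{LS}. We prove them again, the curvature bound by a more direct route.

For $s>0$, the blow-down
\[
(g_s(t),\alpha_s(t),\beta_s(t))=\bigl(s^{-1}g(st),\ \alpha(st),\ s^{-1/2}\beta(st)\bigr)
\]
satisfies the same equations as $(g,\alpha,\beta)$. Part (ii) says that $R(g_s)$, $\alpha_s$, $\beta_s$ and all their covariant derivatives stay bounded as $s\to\infty$, for $t$ in any compact subset of $(0,\infty)$.

\subsection{Blow-down limits on \texorpdfstring{$\mathbb T^2$}{T2}}

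\begin{definition}[\cite{GW}]
The class $[\alpha]$ is \emph{rational} if it equals a positive number $\ell([\alpha])$ times a primitive element of $H^1(M,\Z)$. Otherwise it is \emph{irrational}.
\end{definition}

Tildes denote lifts to the universal cover $\tilde M$, where we fix a point $p$. The limit on $\tilde M$ will be the expander
\[
(g^*(t),\alpha^*(t))=(t\,d\theta^2+dv^2,\ \sqrt2\,d\theta),\qquad(\theta,v)\in\R^2.
\]
We identify each element of $\R^2$ with the corresponding translation. The following theorem contains \cite[Theorem 1.9]{GW}.

\begin{theorem}\label{t:main}
Let $(g(t),\alpha(t))$, $t\in[0,\infty)$, be an $\alpha$-Ricci flow on $M=\mathbb T^2$ with $[\alpha]\neq0$. For large $s$ there are diffeomorphisms $\Phi_s:\tilde M\to\R^2$ with $\Phi_s(p)=0$ such that, as $s\to\infty$,
\[
(\Phi_s)_*(\tilde g_s(t),\tilde\alpha_s(t))\longrightarrow(g^*(t),\alpha^*(t))\quad\text{in }C^k(\R^2\times[T^{-1},T])
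\]
for all $k\ge 0$ and $T>1$. The map $\Phi_s$ conjugates the deck group $\pi_1(M)$ to a lattice $G_s\subset\R^2$. As $s\to\infty$, the lattices $G_s$ converge in Hausdorff distance to a closed group $G_\infty$, and $(M,s^{-1}g(s))$ converges in the Gromov--Hausdorff sense to $X=\R^2/G_\infty$. These limits are as follows.
\begin{enumerate}[label=(\roman*)]
\item If $[\alpha]$ is rational, then $G_\infty=\frac{\ell([\alpha])}{\sqrt2}\Z\times\R$ and $X$ is a circle of length $\ell([\alpha])/\sqrt2$.
\item If $[\alpha]$ is irrational, then $G_\infty=\R^2$ and $X$ is a point.
\end{enumerate}
In both cases the convergence is equivariant:
\[
\begin{CD}
(\tilde M,\tilde g_s(1),\tilde\alpha_s(1),\pi_1(M),p) @>{pt\ eq\ C^\infty}>> (\R^2,g^*(1),\alpha^*(1),G_\infty,0)\\
@VVV @VVV\\
(M,g_s(1)) @>{GH}>> X.
\end{CD}
\]
\end{theorem}

The upper arrow is meant as in \cite[Definition 1.8]{GW}. Besides smooth pointed convergence, it requires the following for each $j$ and all large $s$. Every element of either group that moves the basepoint by at most $j$ is matched with an element of the other group that moves it by at most $j+1$, and under $\Phi_s$ the actions of matched elements differ by $o(1)$, uniformly on compact sets.

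\begin{remark}
In case (ii), Guo and Wang prove convergence along some sequence $s_i\to\infty$, and they ask whether the full limit exists \cite[Remark 1.15]{GW}. Theorem~\ref{t:main} shows that it does.
\end{remark}

\begin{remark}
Existence on $[0,\infty)$ is a hypothesis here, as it is in \cite[Theorem 1.9]{GW}. It holds for all initial data by \cite[Theorem 1.1]{GW}, a fact that we neither use nor reprove.
\end{remark}

Theorem~\ref{t:main} is deduced from the next statement, in which rationality plays no role.

\begin{theorem}\label{t:flat}
After $\beta$ is multiplied by a suitable positive constant,
\[
\bigl|g-\tfrac t2\,\alpha\otimes\alpha-\beta\otimes\beta\bigr|+t|R|+t^{3/2}|\nabla^2\alpha|\longrightarrow0
\]
uniformly on $M$ as $t\to\infty$, where the norms are those of $g(t)$.
\end{theorem}

\subsection{Sketch of the proof}

The quantities $V(t)/\sqrt t$ and $\max|\beta|$ are nonincreasing. Their product is bounded below by a multiple of the topological constant $|\int_M\alpha\wedge\beta|$, so both have positive limits. Adding the energies of $\alpha$ and $\beta$ to the normalized area gives a nonincreasing functional
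\[
\E(t)=t^{-1/2}\int_M\bigl(2+t|\alpha|^2+|\beta|^2\bigr)\,dV.
\]
Because the normalized area does not degenerate, Theorem~\ref{t:estimates} turns the convergence of $\E$ into pointwise information: $\alpha$ and $\beta$ become orthogonal and parallel, and $t|\alpha|^2\to2$. This gives Theorem~\ref{t:flat}. The map $\Phi_s$ is obtained by integrating $\alpha_s(1)/\sqrt2$ and $\beta_s(1)$. It turns the deck group into a fixed lattice compressed by the factor $s^{-1/2}$ in the $v$ direction, and cases (i) and (ii) are the two possible limits of such lattices.

Several ingredients come from earlier work. Ilmanen and Knopf \cite{IK} used an auxiliary heat flow of closed 1-forms to bound lengths of loops from below under Ricci flow, starting from an observation they credit to S.-C.~Chu. Deriving the Type III bound from Gauss--Bonnet and the area bound, and the diameter bound from the systole, are ideas of Lott and Sesum \cite[Propositions 2.10 and 2.12]{LS}. We replace their blow-up limits and collapsing arguments by one area estimate, Lemma~\ref{l:balls}. The energy identity for $\alpha$ appears, in the exact case, in \cite[Lemma 2.1]{LS}; see also \cite{BR}. The role of $V/\sqrt t$ resembles that of the normalized length of the base circle of a torus bundle in \cite[\S3]{LS} and \cite{Lott26}. Finally, $\Phi_s$ is a parabolic version of the Albanese map, a standard tool for comparing a torus with a flat one (see, e.g., \cite{CMT}).

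\subsection{Organization of the paper}

Section~\ref{s:prelim} collects evolution equations and standard facts, and Section~\ref{s:model} finds the limit of the lattices $G_s$. Theorems~\ref{t:estimates}, \ref{t:flat} and \ref{t:main} are proved in Sections~\ref{s:estimates}, \ref{s:monotone} and \ref{s:proof}, respectively. Appendix~\ref{s:shi} contains the routine derivative estimates.

\section{Preliminaries}\label{s:prelim}

\subsection{Evolution equations}

On a surface, \eqref{e:flow} gives
\begin{equation}\label{e:dV}
\partial_tg=-Rg+\tfrac12\alpha\otimes\alpha,\qquad\partial_t\,dV=\bigl(-R+\tfrac14|\alpha|^2\bigr)dV.
\end{equation}
Let $\omega$ be $\alpha$ or $\beta$. Since $\omega$ is closed, $\nabla\omega$ is symmetric, and Bochner's formula reads
\begin{equation}\label{e:omega}
\partial_t\omega=-dd^*\omega=\Delta\omega-\tfrac12R\,\omega,
\end{equation}
where $\Delta=\tr\nabla^2$. Hence
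\begin{align}
\partial_t|\omega|^2&=-2\langle dd^*\omega,\omega\rangle+R|\omega|^2-\tfrac12\langle\alpha,\omega\rangle^2\label{e:norm1}\\
&=\Delta|\omega|^2-2|\nabla\omega|^2-\tfrac12\langle\alpha,\omega\rangle^2.\label{e:norm2}
\end{align}
With $h=\partial_tg$, the variation formula for the scalar curvature is $\partial_tR=\dv\dv h-\Delta\tr h-\frac12R\tr h$. From $\dv(\alpha\otimes\alpha)=-(d^*\alpha)\alpha+\frac12d|\alpha|^2$ and Bochner's formula we get
\[
\dv\dv(\alpha\otimes\alpha)=\Delta|\alpha|^2+(d^*\alpha)^2-|\nabla\alpha|^2-\tfrac12R|\alpha|^2.
\]
Therefore
\begin{equation}\label{e:R}
(\partial_t-\Delta)R=R^2-\tfrac12R|\alpha|^2+\tfrac12(d^*\alpha)^2-\tfrac12|\nabla\alpha|^2.
\end{equation}

\subsection{Standard facts}

Consider a closed surface with Gauss curvature at most $r^{-2}$ and injectivity radius $\inj$. We need two classical results; see \cite[Chapter III]{Chavel}.
\begin{itemize}
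\item \emph{Klingenberg's lemma.} Either $\inj\ge\pi r$, or there is a closed geodesic of length $2\inj$. Such a geodesic is simple, since no geodesic loop is shorter than $2\inj$.
\item \emph{G\"unther's inequality.} A ball of radius $a\le\min\{\inj,r\}$ has area at least $2\pi r^2(1-\cos(a/r))$, and hence at least $a^2$.
\end{itemize}
We also use Landau's \emph{interpolation} inequality. For a tensor $Z$ on a complete manifold, a unit vector $e$ and any $a>0$, Taylor's formula along a geodesic gives
\[
|\nabla_eZ|\le\tfrac2a\sup|Z|+\tfrac a2\sup|\nabla^2Z|.
\]
So if a family of tensors tends to zero uniformly and has bounded second derivatives, then its first derivatives tend to zero uniformly. The metric may vary within the family.

\section{Model solutions and their lattices}\label{s:model}

For $s>0$, define
\begin{equation}\label{e:lattice}
G_s=\Bigl\{\Bigl(\frac1{\sqrt2}\int_\gamma\alpha,\ \frac1{\sqrt s}\int_\gamma\beta\Bigr):\gamma\in\pi_1(M)\Bigr\}\subset\R^2.
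\end{equation}
The periods do not depend on time. Since $[\alpha],[\beta]$ is a basis of $H^1(M,\R)$, formula \eqref{e:lattice} maps $\pi_1(M)$ isomorphically onto a lattice. We have $G_s=A_sG_1$, where $A_s(\theta,v)=(\theta,v/\sqrt s)$.

Our model is the flat solution $(g^*,\alpha^*)$ on $\R^2/G_1$. The map $A_s$ identifies its blow-down with $(g^*,\alpha^*)$ on $\R^2/G_s$, so its long-time behavior is that of $G_s$ (compare \cite[Theorem 3.8]{GW}).

Let $P\subset\R$ be the closure of the projection of $G_1$ to the $\theta$-axis, and put $G_\infty=P\times\R$. If $[\alpha]$ is rational, its periods form the group $\ell([\alpha])\Z$, so $P=\frac{\ell([\alpha])}{\sqrt2}\Z$. If $[\alpha]$ is irrational, its periods form a noncyclic and hence dense subgroup of $\R$, so $P=\R$. Thus $G_\infty$ is the group named in Theorem~\ref{t:main}.

\begin{lemma}\label{l:lattice}
We have $G_s\subset G_\infty$, and $\epsilon_s:=\sup_{z\in G_\infty}\operatorname{dist}(z,G_s)\to0$ as $s\to\infty$.
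\end{lemma}

\begin{proof}
The inclusion is clear. Fix $\epsilon>0$. The sets $G_1+(-\epsilon,\epsilon)\times(-n,n)$ are open and $G_1$-invariant, increase with $n$, and cover $G_\infty$. Since $G_\infty/G_1$ is compact, one of them contains $G_\infty$. Apply $A_s$, which preserves $G_\infty$. This gives $G_\infty\subset G_s+(-\epsilon,\epsilon)^2$ whenever $s\ge(n/\epsilon)^2$.
\end{proof}

\section{Geometric estimates for the \texorpdfstring{$\alpha$}{alpha}-Ricci flow on \texorpdfstring{$\mathbb T^2$}{T2}}\label{s:estimates}

\begin{lemma}[Maximum principle estimates]\label{l:max}
For $t>0$ we have $|\alpha|^2\le2/t$ and $R\ge-1/t$. The function $m(t)=\max_M|\beta|$ is nonincreasing. There is $\sigma>0$ such that, at all times, every noncontractible loop has length at least $\sigma$.
\end{lemma}

\begin{proof}
By \eqref{e:norm2}, both $\max|\alpha|$ and $\max|\beta|$ are nonincreasing, and $(\partial_t-\Delta)|\alpha|^2\le-\frac12|\alpha|^4$. The last inequality gives $|\alpha|^2\le2/t$. By \eqref{e:norm2} and \eqref{e:R}, the function $S=R-\frac14|\alpha|^2$ satisfies
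\[
(\partial_t-\Delta)S=S^2+\tfrac1{16}|\alpha|^4+\tfrac12(d^*\alpha)^2\ge S^2.
\]
Hence $R\ge S\ge-1/t$. Finally, the periods of a noncontractible loop give a nonzero vector of the fixed lattice $G_1$. Since $|\alpha|$ and $|\beta|$ are bounded, the norm of this vector is at most $C$ times the length of the loop.
\end{proof}

We introduce the notation
\[
w=2-t|\alpha|^2\ge0,\qquad d\mu=t^{-1/2}\,dV.
\]

\begin{lemma}[Volume estimate]\label{l:volume}
Both $V(t)/\sqrt t$ and $m(t)$ have finite positive limits as $t\to\infty$. Moreover,
\begin{equation}\label{e:totalcurv}
\int_M|R|\,dV\le Ct^{-1/2}\qquad\text{for }t\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Gauss--Bonnet gives $\int_MR\,dV=0$. So by \eqref{e:dV},
\begin{equation}\label{e:volume}
t\frac d{dt}\int_Md\mu=-\frac14\int_Mw\,d\mu\le0.
\end{equation}
Thus $V/\sqrt t$ is nonincreasing, as is $m$. The number $\int_M\alpha\wedge\beta$ is independent of $t$, and it is nonzero because the cup product on $H^1(M,\R)$ is nondegenerate. Since
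\[
\Bigl|\int_M\alpha\wedge\beta\Bigr|\le\int_M|\alpha||\beta|\,dV\le\sqrt2\,m(t)\,\frac{V(t)}{\sqrt t},
\]
neither factor can tend to zero. Finally, $\int|R|\,dV=2\int\max\{-R,0\}\,dV\le2V/t$, which gives \eqref{e:totalcurv}.
\end{proof}

Fix $t_0\ge1$ such that $\int_M|R|\,dV<4\pi$ for $t\ge t_0$.

\begin{lemma}[Volume of balls]\label{l:balls}
Suppose that at some time $t\ge t_0$ we have $|R|\le r^{-2}$ on $M$ and $B_t(x,r)\neq M$. Then $\vol B_t(x,r)\ge c\min\{r^2,r\}$, where $c$ depends only on $\sigma$.
\end{lemma}

\begin{proof}
A contractible simple closed geodesic would bound a disc on which $\int R\,dV=4\pi$, by Gauss--Bonnet. This is impossible for $t\ge t_0$, so every simple closed geodesic has length at least $\sigma$. Klingenberg's lemma then gives $\inj\ge\rho:=\min\{r,\sigma/2\}$. By G\"unther's inequality, every ball of radius $\rho/2$ has area at least $\rho^2/4$.

Since $B_t(x,r)\ne M$, there is a minimizing geodesic of length $r$ starting at $x$. Take its points at distance $(j-\frac12)\rho$ from $x$, for $1\le j\le\lfloor r/\rho\rfloor$. The balls of radius $\rho/2$ about them are disjoint and lie in $B_t(x,r)$. There are at least $r/(2\rho)$ of them, so $\vol B_t(x,r)\ge r\rho/8$.
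\end{proof}

\begin{theorem}[Type III estimate]\label{t:typeIII}
The function $t|R|$ is bounded on $M\times[0,\infty)$.
\end{theorem}

\begin{proof}
Otherwise there are points $(x_i,t_i)$ with $t_i\to\infty$ and
\[
K_i:=t_i|R(x_i,t_i)|=\max_{M\times[0,t_i]}t|R|\longrightarrow\infty.
\]
We may assume $K_i\ge2$ and $t_i\ge t_0$. Put $r_i^2=t_i/(2K_i)$. On $[t_i-r_i^2,t_i]\subset[t_i/2,t_i]$ we have $|R|\le r_i^{-2}$ and $|\alpha|^2\le4/t_i\le r_i^{-2}$. Lemma~\ref{l:shi} gives $|\nabla R|\le Cr_i^{-3}$ at time $t_i$. Since $|R(x_i,t_i)|=\frac12r_i^{-2}$, there is $\epsilon\in(0,1]$, independent of $i$, such that $|R|\ge\frac14r_i^{-2}$ on $B_{t_i}(x_i,\epsilon r_i)$.

This ball is not all of $M$, because $R$ vanishes somewhere by Gauss--Bonnet. So \eqref{e:totalcurv} and Lemma~\ref{l:balls} give
\[
C\ge\sqrt{t_i}\int_M|R|\,dV\ge c\sqrt{t_i}\,r_i^{-2}\min\{r_i^2,r_i\}=c\min\bigl\{\sqrt{t_i},\sqrt{2K_i}\bigr\}.
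\]
The right side tends to infinity, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:estimates}]
Part (i) follows from Lemma~\ref{l:volume}. Choose $K\ge2$ with $t|R|\le K$. Lemma~\ref{l:shi} with $r^2=t/(2K)$ gives (ii). For (iii), put $r=\epsilon\sqrt{t/K}$, so that $\min\{r^2,r\}\ge\epsilon^2\sqrt t/K$. Then apply Lemma~\ref{l:balls} if $B_t(x,r)\ne M$, and (i) otherwise.

A minimizing geodesic of length $L$ contains the centers of at least $L/(2\sqrt t)$ disjoint balls of radius $\sqrt t$. By (iii) and (i), $cL\le V(t)\le C\sqrt t$. This proves (iv).
\end{proof}

\section{Monotonicity of the \texorpdfstring{$\E$}{E}-functional}\label{s:monotone}

Using Lemma~\ref{l:volume}, we multiply $\beta$ once and for all by a constant so that
\begin{equation}\label{e:normalize}
\lim_{t\to\infty}\max_M|\beta|=1.
\end{equation}
From here on, the lattices $G_s$ are formed with this $\beta$.

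\begin{theorem}[Monotonicity formula]\label{t:monotone}
The functional $\E(t)=\int_M(2+t|\alpha|^2+|\beta|^2)\,d\mu$ satisfies $t\,\E'(t)=-\int_MD\,d\mu$, where
\[
D=\tfrac14w^2+\tfrac14w|\beta|^2+\tfrac t2\langle\alpha,\beta\rangle^2+2t^2(d^*\alpha)^2+2t(d^*\beta)^2 .
\]
Each term of $D$ is nonnegative.
\end{theorem}

\begin{proof}
Combine \eqref{e:norm1} with \eqref{e:dV}. The curvature terms cancel, and an integration by parts gives
\begin{equation}\label{e:energy}
t\frac d{dt}\int_M|\omega|^2d\mu=-\int_M\Bigl(2t(d^*\omega)^2+\tfrac t2\langle\alpha,\omega\rangle^2+\tfrac14w|\omega|^2\Bigr)d\mu
\end{equation}
for $\omega=\alpha,\beta$. Taking $\omega=\alpha$ and using $t|\alpha|^2=2-w$, we find
\[
t\frac d{dt}\int_Mt|\alpha|^2d\mu=\int_M\Bigl(\tfrac14w(2-w)-2t^2(d^*\alpha)^2\Bigr)d\mu.
\]
Now add twice \eqref{e:volume}, and \eqref{e:energy} with $\omega=\beta$.
\end{proof}

\begin{corollary}\label{c:D}
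$D\to0$ uniformly on $M$ as $t\to\infty$.
\end{corollary}

\begin{proof}
The functional $\E$ is positive and nonincreasing, so it converges. The function $D$ is scale invariant: its value for $(g_s,\alpha_s,\beta_s)$ at time $t$ is $D(\cdot,st)$. By the flow equations, $\nabla D$ and $\partial_tD$ are polynomials in $t$, $R$, $\alpha$, $\beta$ and their covariant derivatives. Theorem~\ref{t:estimates}(ii) therefore gives
\[
\sqrt t\,|\nabla D|+t|\partial_tD|\le C\qquad\text{for }t\ge t_0.
\]
Suppose that $D(x_i,t_i)\ge2\delta>0$ with $t_i\to\infty$. Then there is $\epsilon\in(0,1]$, independent of $i$, such that $D\ge\delta$ on $B_t(x_i,\epsilon\sqrt t)$ for all $t\in[t_i,(1+\epsilon)t_i]$. By Theorem~\ref{t:estimates}(iii), these balls have $\mu$-measure at least $c\epsilon^2$. Hence
\[
\E(t_i)-\E((1+\epsilon)t_i)\ge c\,\delta\epsilon^2\log(1+\epsilon),
\]
which contradicts the convergence of $\E$.
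\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:flat}]
Write $(\hat g,\hat\alpha,\hat\beta)=(g_s(1),\alpha_s(1),\beta_s(1))$. In this proof norms and derivatives refer to $\hat g$, and limits are uniform on $M$ as $s\to\infty$. By Theorem~\ref{t:estimates}, the diameter of $\hat g$ is bounded, and so are $\hat\alpha$, $\hat\beta$ and all their derivatives. Corollary~\ref{c:D} gives
\begin{equation}\label{e:limits}
|\hat\alpha|^2\to2,\qquad\langle\hat\alpha,\hat\beta\rangle\to0,\qquad\tr\nabla\hat\alpha\to0,\qquad\tr\nabla\hat\beta\to0.
\end{equation}
By interpolation, $d|\hat\alpha|^2\to0$ and $d\langle\hat\alpha,\hat\beta\rangle\to0$.

On a surface, a symmetric 2-tensor $Z$ satisfies $|Z|\le|\tr Z|+2|Z(\cdot,e)|$ for any unit vector $e$. The vector field $Y$ dual to $\hat\alpha$ has $|Y|\to\sqrt2$, and
\[
\nabla\hat\alpha(\cdot,Y)=\tfrac12d|\hat\alpha|^2,\qquad
\nabla\hat\beta(\cdot,Y)=d\langle\hat\alpha,\hat\beta\rangle-\langle\nabla\hat\alpha,\hat\beta\rangle.
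\]
The first identity shows that $\nabla\hat\alpha\to0$, and then the second shows that $\nabla\hat\beta\to0$.

Since the diameter is bounded, the oscillation of $|\hat\beta|$ tends to zero. So $|\hat\beta|\to1$ by \eqref{e:normalize}. Together with \eqref{e:limits}, this says that the Gram matrix of $\hat\alpha/\sqrt2,\hat\beta$ tends to the identity, and hence
\[
\hat g-\tfrac12\hat\alpha\otimes\hat\alpha-\hat\beta\otimes\hat\beta\to0.
\]
Interpolating once more gives $\nabla^2\hat\alpha\to0$. The Ricci identity implies $|R(\hat g)|\,|\hat\alpha|\le C|\nabla^2\hat\alpha|$, so $R(\hat g)\to0$. Scaling these three limits back to $g(s)$ proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\noindent\textbf{Step 1}: The coordinates.

Define $\Phi_s=(\theta,v):\tilde M\to\R^2$ by
\[
\Phi_s(p)=0,\qquad d\theta=\tilde\alpha_s(1)/\sqrt2,\qquad dv=\tilde\beta_s(1).
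\]
By Theorem~\ref{t:flat}, there are $\delta_s\to0$ such that
\begin{equation}\label{e:bilip}
(1-\delta_s)\,\tilde g_s(1)\le d\theta^2+dv^2\le(1+\delta_s)\,\tilde g_s(1).
\end{equation}
So for large $s$, $d\theta^2+dv^2$ is a complete metric on $\tilde M$, for which $\Phi_s$ is a local isometry to $\R^2$. Hence $\Phi_s$ is a covering map, and therefore a diffeomorphism. A deck transformation changes $\theta$ and $v$ by the corresponding periods, so $\Phi_s$ conjugates $\pi_1(M)$ to the lattice $G_s$ of \eqref{e:lattice}.

We now identify $\tilde M$ with $\R^2$ by $\Phi_s$ and drop the tildes. Fix $T>1$. In Steps 2 and 3, bounds and limits are uniform on $\R^2\times[T^{-1},T]$ as $s\to\infty$.

\medskip
\noindent\textbf{Step 2}: Uniform convergence.

Theorem~\ref{t:estimates}(ii) bounds $|\partial_tg_s|_{g_s}$. With \eqref{e:bilip}, this shows that the metrics $g_s(t)$ are uniformly equivalent to the Euclidean metric. By Theorem~\ref{t:flat},
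\[
\partial_t\alpha_s=-dd^*\alpha_s\to0,\qquad\partial_tg_s-\tfrac12\alpha_s\otimes\alpha_s=-R(g_s)\,g_s\to0.
\]
At $t=1$ we have $\alpha_s=\sqrt2\,d\theta$ and $g_s\to d\theta^2+dv^2$. Integrating in $t$ gives first $\alpha_s(t)\to\sqrt2\,d\theta$, and then $g_s(t)\to t\,d\theta^2+dv^2$.

\medskip
\noindent\textbf{Step 3}: Smooth convergence.

By Step 2 and interpolation along coordinate segments, it suffices to bound all coordinate derivatives of $g_s$ and $\alpha_s$ in space and time. We argue as in \cite[Lemma 2.4]{Hamilton}. In the coordinates $(x^1,x^2)=(\theta,v)$, the Christoffel symbols of $g_s(t)$ are
\begin{equation}\label{e:christoffel}
\Gamma_{ij}^l(t)=-\bigl(\nabla^{g_s(1)}dx^l\bigr)_{ij}+\int_1^t\partial_\tau\Gamma^l_{ij}(\tau)\,d\tau.
\end{equation}
Here $dx^1=\alpha_s(1)/\sqrt2$, $dx^2=\beta_s(1)$, and $\partial_t\Gamma$ is a tensor linear in $\nabla\partial_tg_s$. By Theorem~\ref{t:estimates}(ii), the tensors on the right of \eqref{e:christoffel} are bounded together with all their covariant derivatives.

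Suppose that the spatial derivatives of $\Gamma$ of order less than $k$ are bounded, which is vacuous for $k=0$. Then any tensor with bounded covariant derivatives of order at most $k$ has bounded spatial coordinate derivatives of order at most $k$. By \eqref{e:christoffel}, so does $\Gamma$. By induction this holds for every $k$.

The flow equations and Theorem~\ref{t:estimates}(ii) bound all covariant derivatives of $\partial_t^jg_s$ and $\partial_t^j\alpha_s$ for each $j\ge0$. Their coordinate derivatives are therefore bounded as well.

\medskip
\noindent\textbf{Step 4}: Equivariant and Gromov--Hausdorff convergence.

By Lemma~\ref{l:lattice}, $G_s\to G_\infty$ in Hausdorff distance. Match each element of $G_s$ with itself, viewed in $G_\infty$, and each element of $G_\infty$ with a nearest element of $G_s$. Matched translations differ by at most $\epsilon_s$ on all of $\R^2$. By \eqref{e:bilip}, for fixed $j$ and large $s$, an element moving the origin by at most $j$ is matched with one moving it by at most $j+1$. This is the equivariant convergence.

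Finally, $\Phi_s$ descends to maps
\[
(M,g_s(1))\longrightarrow\R^2/G_s\longrightarrow\R^2/G_\infty=\R/P,
\]
where the quotients carry the Euclidean quotient metrics. Both maps are onto. The first changes distances by $o(1)$, by \eqref{e:bilip} and Theorem~\ref{t:estimates}(iv). The second changes them by at most $\epsilon_s$. Their composition is thus a Gromov--Hausdorff approximation with error tending to zero, and by construction it makes the diagram commute. By Section~\ref{s:model}, $\R/P$ is a circle of length $\ell([\alpha])/\sqrt2$ when $[\alpha]$ is rational, and a point when $[\alpha]$ is irrational. \qed

\appendix
\section{Derivative estimates}\label{s:shi}

The following is the usual Bernstein argument; see \cite{Shi} for Ricci flow and \cite{List} for List's flow. We include it because we also need to control $\beta$.

\begin{lemma}\label{l:shi}
Let $0<r^2\le T$, and suppose that $|R|\le r^{-2}$ and $|\alpha|^2\le r^{-2}$ on $M\times[T-r^2,T]$. Then at time $T$,
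\[
r^{k+2}|\nabla^kR|+r^{k+1}|\nabla^k\alpha|+r^k|\nabla^k\beta|\le C_k\qquad(k\ge0),
\]
where $C_k$ depends only on $k$ and $\max|\beta(0)|$.
\end{lemma}

\begin{proof}
Blow down by $s=r^2$ and shift time. We may then assume that the interval is $[0,1]$, that $|R|,|\alpha|\le1$, and, by Lemma~\ref{l:max}, that $|\beta|\le C$. In particular $|\partial_tg|\le C$. Put
\[
U_0=(\alpha,\beta),\qquad U_k=(\nabla^k\alpha,\nabla^k\beta,\nabla^{k-1}R)\quad(k\ge1).
\]
Write $*$ for a linear combination of contractions. Every tensor $Z$ satisfies
\[
(\partial_t-\Delta)\nabla Z=\nabla(\partial_t-\Delta)Z+R*\nabla Z+(\nabla R+\alpha*\nabla\alpha)*Z.
\]
Starting from \eqref{e:omega} and \eqref{e:R}, induction gives
\begin{equation}\label{e:Uk}
(\partial_t-\Delta)U_k=\sum_{i+j=k+1}U_i*U_j+\sum_{i+j+l=k}U_i*U_j*U_l.
\end{equation}
We claim that on any time interval where $U_0,\dots,U_{k-1}$ are bounded,
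\begin{equation}\label{e:bernstein}
(\partial_t-\Delta)|U_k|^2\le-|U_{k+1}|^2+C(1+|U_k|^2).
\end{equation}
For $k=0$ this follows from \eqref{e:norm2} and $|R|\le1$. For $k\ge2$, the right side of \eqref{e:Uk} has norm at most $C(1+|U_k|+|U_{k+1}|)$. Since $\nabla U_k=U_{k+1}$, Young's inequality gives \eqref{e:bernstein}. For $k=1$ the same argument applies, once we account for the terms $U_1*U_1$. Each of these contains the bounded factor $R$, except for $\nabla\alpha*\nabla\alpha$ in \eqref{e:R}, and that term is multiplied by $R$ in the evolution of $R^2$. So they contribute at most $C|U_1|^2$, and the claim follows.

Let $\tau_k=1-2^{-k}$. We know that $U_0$ is bounded on $[\tau_0,1]$. Suppose that $U_0,\dots,U_{k-1}$ are bounded on $[\tau_{k-1},1]$. By \eqref{e:bernstein} for $k$ and $k-1$, a large constant $N$ gives
\[
(\partial_t-\Delta)\bigl((t-\tau_{k-1})|U_k|^2+N|U_{k-1}|^2\bigr)\le C
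\]
on that interval. The maximum principle then bounds $U_k$ on $[\tau_k,1]$. Hence every $U_k$ is bounded at time $1$.
\end{proof}

\end{document}
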